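\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\nsupp}{nsupp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Sol}{Sol}
\numberwithin{equation}{section}

\begin{document}

\title{The Maximal Rank of a Hypergeometric System of Given Volume}
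\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33C70, 13N10, 14M25, 52B20, 52A39}
\keywords{hypergeometric, $D$-module, holonomic rank, normalized volume, Cayley polytope, negative support}

\begin{abstract}
For generic parameters, the rank of the $A$-hypergeometric system $M_A(\beta)$ equals the normalized volume $V$ of $A$. For special parameters it can be larger, and the known general upper bounds grow exponentially with the number $d$ of rows of $A$. We determine the largest possible rank for all $V$ and $d$, up to a factor that is polynomial in $V$ with an absolute exponent. Over all dimensions, the maximum is
\[
V^{\frac14\log_2V-\frac12\log_2\log_2V+O(1)}.
\]
Thus the rank is bounded by a quasipolynomial function of the volume alone, and by no polynomial. The main tool is a structure theorem for lattice configurations: modulo a subspace spanned by $O(\log V)$ columns, every column of $A$ is either zero or a member of a prescribed basis.
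\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gelfand, Graev, Kapranov, and Zelevinsky attached a system of linear partial differential equations $M_A(\beta)$ to each integer matrix $A$ and complex vector $\beta$ \cite{GGZ,GKZ}. For most $\beta$, the number of independent solutions is the volume of a lattice polytope. This article determines how far that number can exceed the volume.

\begin{notation}
Throughout, $A$ is a $d\times n$ integer matrix whose columns $a_1,\dots,a_n$ generate $\Z^d$. We assume that $A$ is \emph{pointed}, so that its columns lie in an open half-space. It is \emph{homogeneous} if they lie on an affine hyperplane that misses the origin. Put $a_0=0$ and $\Delta_A=\conv(a_0,a_1,\dots,a_n)$. The \emph{volume} $\vol(A)$ is the Euclidean volume of $\Delta_A$ multiplied by $d!$. We write
\[
V=\vol(A)\qquad\text{and}\qquad \ell=\log V,
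\]
where $\log$ is taken to base $2$. All constants implied by $O(\cdot)$ are absolute. In particular, they do not depend on $d$, $n$, or $\beta$.
\end{notation}

\begin{definition}
Let $D$ be the Weyl algebra on $x_1,\dots,x_n,\del_1,\dots,\del_n$. For $\beta\in\C^d$, the \emph{$A$-hypergeometric system} $M_A(\beta)$ is the quotient of $D$ by the left ideal generated by
\[
\del^p-\del^{p'}\quad(p,p'\in\N^n,\ Ap=Ap')
\qquad\text{and}\qquad
\sum_{j=1}^n a_{ij}x_j\del_j-\beta_i\quad(1\le i\le d).
\]
Its \emph{rank} is the dimension of its space of holomorphic solutions near a generic point of $\C^n$.
\end{definition}

\subsection{Rank versus volume}

The rank of $M_A(\beta)$ is $V$ for generic $\beta$ \cite{GKZ,Ado}. Sturmfels and Takayama found the first parameter at which it is larger \cite{ST}. Matusevich, Miller, and Walther proved that the rank is always at least $V$, and they located the parameters where it jumps by means of local cohomology \cite{MMW}. Formulas for the size of a jump were given by Cattani, D'Andrea, and Dickenstein for monomial curves \cite{CDD} and by Okuyama for $d=3$ \cite{Oku}. Berkesch studied the jump for arbitrary $d$ through the ranking lattices of $A$ at $\beta$ \cite{Ber}. Her formula is an alternating sum, and as noted in \cite{BF1}, it does not lead to a strong upper bound.

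The general upper bound in the literature is due to Saito, Sturmfels, and Takayama. They showed that
\begin{equation}\label{eq-SST}
\rank M_A(\beta)\le 4^d\,V
\end{equation}
for homogeneous $A$ \cite[Corollary~4.1.2]{SST}. Without homogeneity, the same holds with $4^{d+1}$ \cite{BFM}. Berkesch and Fern\'andez-Fern\'andez found the best constant for simple parameters \cite{BF1} and for $d=3$ \cite{BF2}. In the other direction, Matusevich and Walther constructed arbitrarily large jumps \cite{MW}. Fern\'andez-Fern\'andez used direct sums to show that the ratio of rank to volume can be exponential in $d$ \cite{Fer}, but the volume of these examples is exponential in $d$ as well. A family in \cite{BF1} reaches rank about $V^2/4$. In all of these examples the rank is at most $V^2$.

A matrix of volume $V$ can have about $V$ rows without being a pyramid, and then \eqref{eq-SST} is exponential in $V$. These results therefore place the maximal rank somewhere between a quadratic and an exponential function of the volume.

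\subsection{The maximal rank}

Let $R(V,d)$ be the supremum of $\rank M_A(\beta)$ over all $\beta$ and all $A$ of volume $V$ with at most $d$ rows. Let $R(V)=\sup_dR(V,d)$. Our main result determines both functions up to a factor $V^{O(1)}$.

\begin{theorem}\label{thm-main}
For $V\ge2$ and $d\ge1$, put $\delta=\max\{\ell,\min\{d,\sqrt{V\ell}\,\}\}$. Then
\[
\log R(V,d)=\log\frac{\delta}{\ell}\cdot\log\frac{V}{\delta}+O(\ell).
\]
\end{theorem}

There are three ranges. For $d\le\log V$, the maximal rank is polynomial in $V$. For $\log V\le d\le\sqrt{V\log V}$, it is
\[
R(V,d)=\Bigl(\frac{d}{\log V}\Bigr)^{\log(V/d)}\,V^{O(1)}.
\]
Beyond that point, further rows change it by at most a polynomial factor. Taking $\delta=\sqrt{V\ell}$ gives the answer in terms of the volume alone.

\begin{corollary}\label{cor-free}
For $V\ge2$, we have $R(V)=V^{\frac14\log V-\frac12\log\log V+O(1)}$.
\end{corollary}

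The superpolynomial growth already occurs for homogeneous $A$ and integral $\beta$, and among solutions that are Laurent monomials. Theorem~\ref{thm-main} also shows that $R(V,d)$ is polynomial in $V$ only when $d=O(\log V)$. For simplices, however, there is a polynomial bound in all dimensions.

\begin{corollary}\label{cor-simplex}
If $\Delta_A$ is a simplex and $V\ge 2$, then $\rank M_A(\beta)\le V^{O(1)}$ for all $\beta$.
\end{corollary}

We do not determine the polynomial factor, and the implied constants that our proofs give are large. In particular, the results do not improve \eqref{eq-SST} when $d=O(\log V)$.

\subsection{Configurations of small volume}

The upper bound rests on a description of the matrices whose volume is small compared with their number of rows. A \emph{basis} of $A$ is a set $\sigma\subseteq\{1,\dots,n\}$ that indexes $d$ linearly independent columns.

\begin{theorem}\label{thm-structure}
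For every basis $\sigma$ of $A$, there is a subspace $\Lambda\subseteq\R^d$, spanned by $O(\log V)$ columns of $A$, such that each column of $A$ is congruent modulo $\Lambda$ to $0$ or to some $a_i$ with $i\in\sigma$.
\end{theorem}

The logarithm is optimal (Example~\ref{ex-optimal}). The closest earlier results that we know are the Cayley decomposition theorems that originate with Batyrev and Nill \cite{BN} and with Haase, Nill, and Payne \cite{HNP}. Those theorems decompose the whole polytope, with bounds in terms of the degree of its $h^*$-polynomial. That degree can be as large as $V-1$ here. Theorem~\ref{thm-structure} has a weaker conclusion, since the basis vectors may become dependent modulo $\Lambda$, and in exchange its bound is logarithmic in $V$.

\subsection*{Outline}

Section~\ref{sec-series} bounds the rank by a count of minimal negative supports. Section~\ref{sec-lower} constructs systems of large rank. Theorem~\ref{thm-structure} is proved in Section~\ref{sec-structure}, which uses no $D$-modules. In Section~\ref{sec-count}, we apply it to count negative supports and prove Theorem~\ref{thm-main} and Corollary~\ref{cor-simplex}.

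\section{Series solutions and negative supports}\label{sec-series}

In this section, we reduce the upper bound to a question about lattice points. Negative supports were introduced in \cite[Section~3.4]{SST}, and Saito used them to count logarithm-free series solutions \cite{Sai}. The normalized coefficient relations below are of the kind studied by Okuyama and Saito \cite{OS2,OS3}. We include a proof of the inequality that we need.

\begin{definition}
The \emph{negative support} of $v\in\C^n$ is $\nsupp(v)=\{i\mid v_i\in\Z_{<0}\}$. A \emph{class} is a coset $\cC$ of $\ker_\Z A$ in $\{v\in\C^n\mid Av=\beta\}$. The set $\tau(\cC)=\{i\mid v_i\notin\Z\}$ is the same for all $v\in\cC$. For a basis $\sigma$, let $\mu(\sigma,\cC)$ be the number of inclusion-minimal members of
\[
\{\nsupp(v)\mid v\in\cC,\ v_j\in\N\text{ for all }j\notin\sigma\}.
\]
\end{definition}

Write $\vol(\sigma)=[\Z^d:\sum_{i\in\sigma}\Z a_i]$. A solution of $Av=\beta$ is determined by its coordinates outside $\sigma$. Hence exactly $\vol(\sigma)$ classes satisfy $\tau(\cC)\subseteq\sigma$, and $\mu(\sigma,\cC)=0$ for all other classes.

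We use two known facts about hypergeometric systems. The first reduces the problem to homogeneous matrices. Let $A^h$ have columns $(1,a_0),(1,a_1),\dots,(1,a_n)$. Then $\vol(A^h)=V$, and for generic $\beta_0\in\C$,
\begin{equation}\label{eq-homog}
\rank M_A(\beta)=\rank M_{A^h}(\beta_0,\beta);
\end{equation}
see \cite[Theorem~7.3]{BerT} and \cite{DMM}.

For the second, let $A$ be homogeneous and let $w\in\R^n$ be generic. Denote by $\Sol_w(\cC)$ the space of formal solutions
\begin{equation}\label{eq-series}
\varphi=\sum_{v\in\cC}x^v\,h_v(\ln x)
\end{equation}
of $M_A(\beta)$ in which the $h_v$ are polynomials, with $h_v=0$ whenever $\operatorname{Re}(w\cdot v)$ is sufficiently negative. Since $M_A(\beta)$ is regular holonomic, its solution space has a basis of such series \cite[Theorems~2.4.9, 2.5.1, and 2.5.16]{SST}. Thus
\begin{equation}\label{eq-nilsson}
\rank M_A(\beta)\le\sum_{\cC}\dim\Sol_w(\cC).
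\end{equation}

The vector $w$ also defines a regular triangulation $T_w$. Its faces are the sets $G$ for which some $\eta\in\R^d$ satisfies $\eta\cdot a_j\le w_j$ for $1\le j\le n$, with equality for $j\in G$. Its maximal faces are bases, and their volumes add up to $V$.

\begin{proposition}\label{prop-rank}
If $A$ is homogeneous and $\sigma$ runs over the maximal faces of $T_w$, then
\[
\rank M_A(\beta)\le\sum_{\sigma}\sum_{\cC}\mu(\sigma,\cC)\le V\cdot\max_{\sigma,\cC}\mu(\sigma,\cC).
\]
\end{proposition}

\begin{example}
Let $A=\left[\begin{smallmatrix}1&1&1&1\\0&1&3&4\end{smallmatrix}\right]$ and $\beta=(1,2)$, and take the triangulation whose only maximal face is $\{1,4\}$. Three classes have $\tau(\cC)=\{1,4\}$, and each contributes $1$. The integral class has the minimal negative supports $\{1\}$ and $\{4\}$. The first bound is therefore $5$, which is the rank computed in \cite{ST}.
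\end{example}

\begin{proof}[Proof of Proposition~\ref{prop-rank}]
The second inequality follows from the count of classes above. For the first, fix $\cC$ and put $\tau=\tau(\cC)$. By \eqref{eq-nilsson}, it suffices to show that $\dim\Sol_w(\cC)\le\sum_\sigma\mu(\sigma,\cC)$.

Let $\xi_i$ act on $\C[\ln x]$ as the derivative with respect to $\ln x_i$. This makes $\C[\ln x]$ a module over $\C[[\xi]]$, and
\[
\del_i(x^vh)=x_i^{-1}x^v\,(v_i+\xi_i)h.
\]
Choose units $\gamma_i(c)\in\C[[\xi_i]]$ for $c\in\C$ such that
\[
\gamma_i(c)=(c+\xi_i)\gamma_i(c-1)\quad\text{for }c\ne0,
\qquad \gamma_i(0)=\gamma_i(-1).
\]
Given a solution \eqref{eq-series}, set $f_v=\prod_i\gamma_i(v_i)\cdot h_v$. The Euler operators show that each $f_v$ is killed by the $d$ linear forms $A\xi$.

For $v,v'\in\cC$, let $p$ and $p'$ be the positive and negative parts of $v-v'$, and put $u=v-p=v'-p'$. Compare the coefficients of $x^u$ in $\del^p\varphi=\del^{p'}\varphi$ and apply $\prod_i\gamma_i(u_i)$. With $F=\nsupp(v)$ and $F'=\nsupp(v')$, the result is
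\[
\xi^{F'\setminus F}f_v=\xi^{F\setminus F'}f_{v'},
\]
where $\xi^F=\prod_{i\in F}\xi_i$. The syzygies of a monomial ideal are generated by the pairwise ones. So $\xi^{\nsupp(v)}\mapsto f_v$ defines a $\C[\xi]$-linear map
\[
\Phi\colon J=\bigl\langle \xi^{\nsupp(v)}\mid v\in\cC\bigr\rangle\longrightarrow\C[\ln x],
\]
and $\Phi$ determines $\varphi$.

Regular triangulations are shellable \cite[Section~9.5]{DRS}. Thus the maximal faces can be ordered $\sigma_1,\dots,\sigma_m$, with subsets $G_t\subseteq\sigma_t$, so that a subset of $\sigma_t$ lies in no earlier maximal face exactly when it contains $G_t$. Let $J_t$ be spanned by the monomials $\xi^c\in J$ for which $\supp(c)\cup\tau$ lies in none of $\sigma_1,\dots,\sigma_t$. This gives ideals $J=J_0\supseteq J_1\supseteq\dots\supseteq J_m$.

We claim that $\Phi(J_m)=0$. If $\xi^c\in J_m$, then $G=\supp(c)\cup\tau$ is not a face of $T_w$. Farkas' lemma provides $z\in\ker_\Z A$ with $w\cdot z<0$ and $z_j\ge0$ for all $j\notin G$. Choose $v\in\cC$ with $\nsupp(v)\subseteq\supp(c)$. Then $\nsupp(v+kz)\subseteq\supp(c)$ for all $k\in\N$, while $f_{v+kz}=0$ for large $k$. Hence $\Phi(\xi^c)=0$.

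A polynomial is determined by the constant terms of its derivatives. So $\Phi$ is determined by the constant terms of its values, which form a linear functional on $J/(J_m+\langle A\xi\rangle J)$. Writing $Q_t=J_{t-1}/J_t$, we obtain
\[
\dim\Sol_w(\cC)\le\dim\frac{J}{J_m+\langle A\xi\rangle J}\le\sum_{t=1}^m\dim\frac{Q_t}{\langle A\xi\rangle Q_t}.
\]

The module $Q_t$ vanishes unless $\tau\subseteq\sigma_t$. In that case it is killed by $\xi_j$ for $j\notin\sigma_t$. As a module over $S=\C[\xi_i\mid i\in\sigma_t]$, it is the intersection of $J\cap S$ with the principal ideal $\langle\xi^{G_t\setminus\tau}\rangle$. Since $J\cap S$ has $\mu(\sigma_t,\cC)$ minimal monomial generators, $Q_t$ has at most that many. Finally, $\sigma_t$ is a basis, so the forms $A\xi$ act on $Q_t$ as generators of the homogeneous maximal ideal of $S$. The $t$-th summand is therefore at most $\mu(\sigma_t,\cC)$.
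\end{proof}

\section{Systems with many monomial solutions}\label{sec-lower}

Following the strategy of \cite{MW}, we produce large rank by exhibiting Laurent polynomial solutions. Our matrices are Lawrence prisms \cite{BN}. They encode knapsack problems whose solutions have large support, of the kind used for lower bounds in integer programming (compare \cite{ADEOW}).

For positive integers $m_1,\dots,m_b$ with greatest common divisor $1$, let $A(m)$ be the $(b+1)\times2b$ matrix with columns $(e_i,0)$ and $(e_i,m_i)$, where $e_1,\dots,e_b$ is the standard basis of $\Z^b$. This matrix is homogeneous, its columns generate $\Z^{b+1}$, and its volume is $\sum_im_i$. Denote the variables attached to $(e_i,0)$ and $(e_i,m_i)$ by $x_i$ and $x_i'$.

\begin{proposition}\label{prop-lower}
Let $k\ge2$ and $s\ge1$, and put $t=(k+1)2^k-1$. Suppose that each of the numbers $2^k+2^h$ with $0\le h<k$ occurs at least $s$ times among the $m_i$. Then
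\[
\rank M_{A(m)}(0,\dots,0,t)\ge s^k.
\]
\end{proposition}

\begin{proof}
The $k$ numbers add up to $t$. We check that there is no other way to write $t=\sum_hc_h(2^k+2^h)$ with $c_h\in\N$. Since $t<(k+1)2^k$, we have $\sum_hc_h\le k$. Also $\sum_hc_h2^h\equiv-1\pmod{2^k}$, so this sum has at least $k$ binary digits equal to $1$. A sum of at most $k$ powers of $2$ has this property only if it consists of $k$ distinct powers. Thus all $c_h=1$.

Let $I$ be a set of $k$ indices at which $m$ takes these $k$ values. We show that
\[
x^v=\prod_{i\in I}\frac{x_i'}{x_i}
\]
is a solution. It is killed by the Euler operators. Suppose that $A(m)p=A(m)p'$ with $p,p'\in\N^{2b}$ and $\del^px^v\ne0$. Then $v'=v-p+p'$ is nonnegative outside $\nsupp(v)$, and $A(m)v'=(0,\dots,0,t)$. It follows that $x^{v'}=\prod_i(x_i'/x_i)^{c_i}$, where $c\in\N^b$ is supported on $I$ and $\sum_ic_im_i=t$. By the first paragraph, $v'=v$, so $p=p'$. Hence both terms of every nonzero operator $\del^p-\del^{p'}$ kill $x^v$.

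There are at least $s^k$ choices of $I$, and they give distinct monomials.
\end{proof}

\begin{example}\label{ex-running}
Let $m$ consist of $s$ copies of each of $9$, $10$, and $12$. Then $V=31s$, and the rank at $(0,\dots,0,31)$ is at least $s^3$. So the rank can already be cubic in the volume for $k=3$.
\end{example}

\section{The structure of configurations of small volume}\label{sec-structure}

We prove Theorem~\ref{thm-structure} in two stages. First we show that, modulo a small subspace, all columns are integer combinations of boundedly many basis vectors. Then we reduce these combinations to single basis vectors.

\subsection{Determinant estimates}

In an $r$-dimensional real vector space with a lattice, let $\MV$ be the mixed volume, scaled so that $\MV(P,\dots,P)$ is the normalized volume of $P$. It is monotone and translation invariant in each argument, and
\[
\MV([0,u_1],\dots,[0,u_r])=|\det(u_1,\dots,u_r)|;
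\]
see \cite[Section~5.1]{Sch}. A \emph{difference vector} is a vector $a_i-a_j$ with $0\le i,j\le n$. Each one is represented by a segment in $\Delta_A$, so
\begin{equation}\label{eq-diff}
|\det(u_1,\dots,u_d)|\le V\qquad\text{for all difference vectors }u_1,\dots,u_d.
\end{equation}
In \eqref{eq-diff}, the determinant is taken with respect to $\Z A$.

\begin{notation}
Fix a basis $\sigma$, and put $N=\vol(\sigma)\le V$. From now on, coordinates, minors, and the Euclidean norm refer to the basis $(a_i)_{i\in\sigma}$. In these coordinates, $\Gamma=\Z A$ is a lattice that contains $\Z^\sigma$ with index $N$.
\end{notation}

If a lattice $\Gamma'$ contains $\Z^\sigma$ with index $N'$, then every minor of a matrix with columns in $\Gamma'$ lies in $\frac1{N'}\Z$. This follows by completing the columns of the minor with unit vectors.

\begin{lemma}\label{lem-minors}
Let $W$ be the matrix formed by $s\le d$ columns of $A$. For $Q\subseteq\sigma$, let $W_Q$ be its submatrix with rows in $Q$. Then
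\[
N^2\sum_{|Q|=s}(\det W_Q)^2\le16^sV^2.
\]
In particular, $W$ has at most $16^sV^2$ nonzero maximal minors.
\end{lemma}

\begin{proof}
Let $W_i$ be the rows of $W$. For disjoint subsets $G_1,\dots,G_s$ of $\sigma$, let $W(G)$ be the square matrix whose $t$-th row is $\sum_{i\in G_t}W_i$. We claim that
\begin{equation}\label{eq-merge}
N\,|\det W(G)|\le V.
\end{equation}
We may assume that each $G_t$ contains some element $i_t$. Consider the $d-s$ difference vectors $a_i-a_{i_t}$ for $i\in G_t\setminus\{i_t\}$ and $a_i$ for $i\in\sigma\setminus\bigcup_tG_t$. They form a basis of the kernel of the surjection $\Z^\sigma\to\Z^s$ that sums the coordinates over each $G_t$. Together with the columns of $W$, they have determinant $\pm N\det W(G)$ with respect to $\Gamma$. So \eqref{eq-merge} follows from \eqref{eq-diff}.

Choose a map $g\colon\sigma\to\{1,\dots,s\}$ and signs $(\varepsilon_i)_{i\in\sigma}$ uniformly and independently at random. Let $X$ have $t$-th row $\sum_{g(i)=t}\varepsilon_iW_i$. Splitting each row according to the signs and applying \eqref{eq-merge} gives $N|\det X|\le2^sV$.

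By the Cauchy--Binet formula, $\det X$ is the sum of $\pm\prod_{i\in Q}\varepsilon_i\cdot\det W_Q$ over those $Q$ on which $g$ is bijective. The cross terms in its square have mean zero. Therefore
\[
\mathbb{E}\bigl[(\det X)^2\bigr]=\frac{s!}{s^s}\sum_Q(\det W_Q)^2\ge4^{-s}\sum_Q(\det W_Q)^2,
\]
which proves the inequality. The last statement holds because each $N\det W_Q$ is an integer.
\end{proof}

\begin{lemma}\label{lem-short}
Let $\Gamma'$ contain $\Z^\sigma$ with index $N'$. Suppose that $g_1,\dots,g_t\in\Gamma'$ are linearly independent, have norm at most $8$, and have all entries in $[-\frac12,\frac12]$. Then $t=O(\log N')$.
\end{lemma}

\begin{proof}
Restrict the vectors to $t$ rows on which they form a nonsingular matrix. Distribute these rows independently and uniformly among $q=2^{20}$ groups. Call a column $g$ \emph{bad} if its restriction to some group has squared norm $X>\frac12$. In that case, the sum of $g(i)^2g(i')^2$ over ordered pairs of distinct rows in a common group is at least $X^2-X/4>\frac18$. The mean of this sum is at most $64^2/q$. By Markov's inequality, a column is bad with probability at most $\frac1{32}$. Fix a distribution of the rows with at most $t/32$ bad columns.

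By Laplace expansion, the columns can also be divided into $q$ groups so that the diagonal blocks are square and nonsingular. Each block has determinant at least $1/N'$ in absolute value. Hadamard's inequality now gives
\[
(N')^{-q}\le 8^{t/32}\,\bigl(2^{-1/2}\bigr)^{31t/32}\le2^{-t/3},
\]
so $t\le3q\log N'$.
\end{proof}

\subsection{Reduction to basis vectors}

For $m\ge0$, say that a subspace $\Lambda$ is \emph{$m$-reducing} if it is spanned by columns of $A$ and each $a_j$ is congruent modulo $\Lambda$ to some $z_j\in\Z^\sigma$ that either is a basis vector or has at most $m$ nonzero entries. Theorem~\ref{thm-structure} asks for a $0$-reducing subspace of dimension $O(\ell)$.

\begin{lemma}\label{lem-start}
There is a $256$-reducing subspace of dimension $O(\ell)$.
\end{lemma}

\begin{proof}
Select columns one at a time, each at distance more than $8$ from the span of those already selected, until no such column remains. Let $s$ be their number, $U$ their span, and $\nu$ the Euclidean volume of the parallelepiped that they generate. Lemma~\ref{lem-minors} gives $8^s\le\nu\le4^sV/N$. Hence $s\le\ell$ and $N\nu\le V^3$.

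Let $\pi$ be the orthogonal projection onto $U$. The lattice $\Z^\sigma\cap U$ has index at most $N$ in $\Gamma\cap U$, so its covolume in $U$ is at most $N\nu\le V^3$. Its dual lattice in $U$ is $\pi(\Z^\sigma)$, which therefore contains it with index at most $V^6$. Since $[\pi(\Gamma):\pi(\Z^\sigma)]\le N$, the lattice $\Gamma'=\Gamma+\pi(\Gamma)$ satisfies
\[
[\Gamma':\Z^\sigma]\le N\cdot[\pi(\Gamma):\Z^\sigma\cap U]\le N^2V^6\le V^8.
\]

Each vector $a_j-\pi(a_j)$ has norm at most $8$. Round its entries to nearest integers to obtain $z_j\in\Z^\sigma$. Only entries of absolute value at least $\frac12$ can round to a nonzero integer, so $z_j$ has at most $256$ nonzero entries. The remainder $g_j=a_j-\pi(a_j)-z_j$ lies in $\Gamma'$, has norm at most $8$, and has entries in $[-\frac12,\frac12]$. By Lemma~\ref{lem-short}, the $g_j$ span a space of dimension $O(\ell)$. The same is then true of the vectors $a_j-z_j=\pi(a_j)+g_j$.

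Choose a maximal linearly independent subset of these vectors. Each of its members is a combination of at most $257$ columns of $A$. The span of all the columns involved is $256$-reducing.
\end{proof}

\begin{lemma}\label{lem-step}
If $m\ge1$ and there is an $m$-reducing subspace of dimension $r$, then there is an $(m-1)$-reducing subspace of dimension at most $r+m(r+\ell)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the given subspace, with vectors $z_j$. Call $z_j$ \emph{irregular} if it is neither zero nor a basis vector. Choose a maximal family of irregular vectors with pairwise disjoint supports, and let $t$ be its size. We claim that $t\le r+\ell$.

Choose $\sigma'\subseteq\sigma$ indexing a basis of $\R^d/\Lambda$. Since $|\sigma\setminus\sigma'|=r$, at least $t-r$ members of the family are supported in $\sigma'$. To each such member $z_j$, with support $S$, attach $|S|$ difference vectors as follows.
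\begin{enumerate}
\item If $z_j$ has a negative entry, in position $i$, take $a_j-a_i$ and the vectors $a_{i'}$ for $i'\in S\setminus\{i\}$.
\item Otherwise, choose any $i\in S$, and take $a_j$ and the vectors $a_{i'}-a_i$ for $i'\in S\setminus\{i\}$.
\end{enumerate}
Modulo $\Lambda$, these vectors lie in $\Z^S$. Up to sign, their determinant is $z_j(i)-1$ in the first case and the sum of the entries of $z_j$ in the second. In both cases its absolute value is at least $2$.

Add the vectors $a_i$ for the remaining $i\in\sigma'$, together with $r$ columns that span $\Lambda$. This gives $d$ difference vectors. Their determinant with respect to $\Gamma$ is, up to sign, the product of the determinants above and of a nonzero $d\times d$ minor of the original integer matrix $A$. By \eqref{eq-diff}, $2^{t-r}\le V$, which proves the claim.

Now enlarge $\Lambda$ by the at most $mt$ basis vectors in the supports of the family, and replace the corresponding entries of every $z_j$ by zero. By maximality of the family, every irregular $z_j$ loses a nonzero entry. The enlarged subspace is thus $(m-1)$-reducing.
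\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-structure}]
Start from Lemma~\ref{lem-start} and apply Lemma~\ref{lem-step} for $m=256,255,\dots,1$.
\end{proof}

\begin{example}\label{ex-optimal}
Let $A$ have columns $e_1,\dots,e_d,2e_1,\dots,2e_d$, so that $V=2^d$, and let $\sigma=\{1,\dots,d\}$. Any subspace $\Lambda$ as in Theorem~\ref{thm-structure} contains the columns of a matrix $2I-E$ in which each column of $E$ is zero or a standard basis vector. Such a matrix is invertible, since $E$ has spectral radius at most $1$. Hence $\dim\Lambda=\log V$.
\end{example}

\section{The number of minimal negative supports}\label{sec-count}

This section bounds $\mu(\sigma,\cC)$. Up to polynomially many choices, a minimal negative support turns out to be a set of indices that carries vectors with few linear relations. An index that belongs to a large set of this kind accounts for a large part of the volume, so there are few such indices. Theorem~\ref{thm-main} is proved after three lemmas that make this precise.

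\begin{notation}
Assume $V\ge2$. Fix a basis $\sigma$ and a subspace $\Lambda$ as in Theorem~\ref{thm-structure}, and put $r=\dim\Lambda=O(\ell)$. Fix $r$ columns that span $\Lambda$ and a set $\sigma'\subseteq\sigma$ indexing a basis of $\R^d/\Lambda$. For each $j\in\{1,\dots,n\}\setminus\sigma$, choose a decomposition
\[
a_j=a_{\chi(j)}+\rho_j\qquad\text{with }\chi(j)\in\sigma\cup\{0\}\text{ and }\rho_j\in\Lambda\cap\Gamma.
\]
For $i\in\sigma'$, set $B_i=\{\rho_j\mid\chi(j)=i\}$.
\end{notation}

\subsection{Rigid sets}

\begin{definition}
A set $K\subseteq\sigma'$ is \emph{rigid} if there are vectors $b_i\in B_i$ for $i\in K$ that satisfy no relation
\[
\sum_{i\in K}z_ib_i=0\qquad\text{with }z\in\Z^K\text{ and }\min_iz_i=-1.
\]
The empty set is rigid.
\end{definition}

The exchange step in the next proof, and the use of subset sums in Lemma~\ref{lem-omega}, adapt an argument of Eisenbrand and Shmonin \cite{ES}.

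\begin{lemma}\label{lem-rigid}
For every class $\cC$, the number $\mu(\sigma,\cC)$ is at most $64^rV^2$ times the number of rigid sets.
\end{lemma}

\begin{proof}
Let $F$ be one of the minimal sets counted by $\mu(\sigma,\cC)$. Consider the vectors $v\in\cC$ with $\nsupp(v)=F$ and $v_j\in\N$ for $j\notin\sigma$. Choose one with the fewest nonzero coordinates outside $\sigma$. Put $u=\sum_{j\notin\sigma}v_j\rho_j\in\Lambda$ and $\theta=\beta-u$. In coordinates with respect to $\sigma$, the equation $Av=\beta$ reads
\begin{equation}\label{eq-threshold}
v_i=\theta_i-\sum_{\chi(j)=i}v_j\qquad(i\in\sigma).
\end{equation}
So $F_0=\{i\in\sigma\mid\theta_i\in\Z_{<0}\}$ is contained in $F$, and
\[
F=F_0\cup(F\setminus\sigma')\cup K,\qquad\text{where }K=(F\cap\sigma')\setminus F_0.
\]
There are at most $2^r$ possibilities for $F\setminus\sigma'$.

Next we count the possibilities for $F_0$. The number $\theta_i$ is an integer exactly when $i\notin\tau(\cC)$, and then $\beta_i$ is real. For those $i\in\sigma\setminus\tau(\cC)$ whose coordinate function is nonzero on $\Lambda$, consider the hyperplane $u_i=\beta_i+\frac12$ in $\Lambda$. The point $u$ lies on none of these hyperplanes, and the region that contains it determines $F_0$.

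By deletion and restriction, an affine arrangement has at most as many regions as there are linearly independent subfamilies of its normals. Each such subfamily extends to a basis of the dual of $\Lambda$ consisting of coordinate functions. By Lemma~\ref{lem-minors}, applied to the $r$ columns that span $\Lambda$, there are at most $16^rV^2$ such bases. This leaves at most $32^rV^2$ possibilities for $F_0$.

It remains to show that $K$ is rigid. For $i\in K$, we have $v_i<0\le\theta_i$. By \eqref{eq-threshold}, there is an index $j_i\notin\sigma$ with $\chi(j_i)=i$ and $v_{j_i}>0$. Put $b_i=\rho_{j_i}$, and suppose that $\sum_iz_ib_i=0$ with $z\in\Z^K$ and $\min_iz_i=-1$. Let $c=\min\{v_{j_i}\mid z_i=-1\}$. Define $v'$ by
\[
v'_{j_i}=v_{j_i}+cz_i,\qquad v'_i=v_i-cz_i\qquad(i\in K),
\]
leaving the other coordinates unchanged. Then $v'\in\cC$, and $v'_j\in\N$ for $j\notin\sigma$. Within $\sigma$, only coordinates in $F$ have changed. Hence $\nsupp(v')\subseteq F$, and equality holds because $F$ is minimal. But $v'$ has fewer nonzero coordinates outside $\sigma$ than $v$, which contradicts the choice of $v$.
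\end{proof}

\subsection{The volume used by a rigid set}

For a family of vectors in $\Gamma$, define $\mult$ to be $0$ if the family is linearly dependent. Otherwise, let it be the index of the group that the family generates in the intersection of $\Gamma$ with its span. For $I\subseteq\sigma'$, set
\[
\omega(I)=\max\{\mult(b_i\mid i\in I)\ :\ b_i\in B_i\},
\]
with $\omega(I)=0$ if some $B_i$ with $i\in I$ is empty.

\begin{lemma}\label{lem-cayley}
We have $\sum_{I\subseteq\sigma'}\omega(I)\le V$.
\end{lemma}

\begin{proof}
Let $P_0$ be the convex hull of the origin and the $r$ columns that span $\Lambda$. For $i\in\sigma'$, let $P_i=\conv(B_i\cup\{0\})$. The convex hull $P$ of the polytopes $a_i+P_i$ for $i\in\sigma'\cup\{0\}$ lies in $\Delta_A$. So its normalized volume with respect to the sublattice $(\Lambda\cap\Gamma)\oplus\Z^{\sigma'}$ of $\Gamma$ is at most $V$.

Projection along $\Lambda$ maps $P$ onto the standard simplex in $\R^{\sigma'}$. The fiber over the point with barycentric coordinates $(t_i)$ is a translate of $\sum_it_iP_i$. Integrating the volumes of the fibers gives the usual formula for a Cayley polytope: the normalized volume of $P$ is
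\[
\sum_{\sum_ik_i=r}\MV\bigl(P_i[k_i]\mid i\in\sigma'\cup\{0\}\bigr).
\]
Here $P_i$ is repeated $k_i$ times, and $\MV$ refers to $\Lambda\cap\Gamma$.

Suppose that $\omega(I)>0$ is attained by $(b_i)_{i\in I}$. Extend these vectors to a basis of $\Lambda$ by $r-|I|$ vertices of $P_0$. The determinant of this basis is a nonzero multiple of $\omega(I)$. By monotonicity, the summand with $k_0=r-|I|$ and $k_i=1$ for $i\in I$ is at least $\omega(I)$. Different sets $I$ give different summands.
\end{proof}

\begin{example}
(Continuation of Example~\ref{ex-running}) Let $\sigma$ consist of all the columns $(e_i,0)$ together with $(e_1,m_1)$. We can take $\Lambda$ to be the span of $(e_1,0)$ and $(e_1,m_1)$, and $B_i=\{(0,m_i)\}$ for $i\ge2$. Then $\omega(\{i\})=m_i$, and the sum in Lemma~\ref{lem-cayley} is $V-m_1+1$. Any three indices in $\sigma'$ that carry the values $9$, $10$, and $12$ form a rigid set.
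\end{example}

\begin{lemma}\label{lem-omega}
For $k\ge1$, let $\Omega_k$ be the union of all rigid sets of size $k$, and put $\lambda=\ell+3-k$. If $\Omega_k$ is nonempty, then $\lambda\ge1$ and
\[
|\Omega_k|\le 12\,\ell\cdot\frac{2^\lambda}{\lambda}.
\]
\end{lemma}

\begin{proof}
Put $\kappa_i=\sum_{I\ni i}\omega(I)$. We first show that
\begin{equation}\label{eq-kappa}
\kappa_i\ge2^{k-2}\qquad\text{for all }i\in\Omega_k.
\end{equation}
Let $K\ni i$ be rigid of size $k$, with vectors $(b_h)_{h\in K}$. Rigidity forces $b_i\ne0$. For $X\subseteq K\setminus\{i\}$, write $b_X=\sum_{h\in X}b_h$.

If $b_X\equiv b_Y$ modulo $\Z b_i$, then one of $X$ and $Y$ contains the other. Indeed, after exchanging them if necessary, we have $b_X-b_Y+cb_i=0$ with $c\ge0$, and rigidity gives $Y\subseteq X$. Moreover, three distinct subsets cannot have congruent sums. They would form a chain $X\subsetneq Y\subsetneq Z$, and then $Y\setminus X$ and $Z\setminus Y$ would be disjoint nonempty sets with congruent sums. Hence the $2^{k-1}$ sums $b_X$ meet at least $2^{k-2}$ cosets of $\Z b_i$.

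Consider the zonotopes
\[
\mathcal Z'=\sum_{h\in K\setminus\{i\}}[0,b_h]\qquad\text{and}\qquad \mathcal Z=\mathcal Z'+[0,b_i].
\]
In each of these cosets, take the last point of $\mathcal Z'$ in the direction $b_i$ and add $b_i$ to it. This gives at least $2^{k-2}$ points of $\Gamma$ in $\mathcal Z\setminus\mathcal Z'$. The number of lattice points in a lattice zonotope is the sum of $\mult$ over all subfamilies of its generators \cite[Theorem~2.2]{Sta}. Therefore
\[
2^{k-2}\le\sum_{i\in I\subseteq K}\mult(b_h\mid h\in I)\le\kappa_i.
\]
This proves \eqref{eq-kappa}. Since $\kappa_i\le V$ by Lemma~\ref{lem-cayley}, we also get $k\le\ell+2$, that is, $\lambda\ge1$.

Put $q=\lceil\ell/\lambda\rceil$, so that $V^{1/q}\le2^\lambda$. We claim that there is a subspace $H$ of dimension less than $q$ that contains $B_i$ for all but at most $2qV^{1/q}$ indices $i\in\sigma'$. If not, choose distinct indices $i_1,\dots,i_q$ in succession, each with a vector in $B_{i_t}$ outside the span of the vectors chosen before. At each step there are more than $qV^{1/q}$ choices for the index. This produces more than $q^qV/q!\ge V$ sets $I$ with $\omega(I)\ge1$, contrary to Lemma~\ref{lem-cayley}.

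A set $I$ with $\omega(I)>0$ contains fewer than $q$ indices $i$ with $B_i\subseteq H$. So the sum of $\kappa_i$ over all such indices is at most $qV$. With \eqref{eq-kappa}, this yields
\[
|\Omega_k|\le qV2^{2-k}+2qV^{1/q}\le3q\,2^\lambda.
\]
Finally, $q\le(\ell+\lambda)/\lambda\le4\ell/\lambda$, because $\lambda\le\ell+2$ and $\ell\ge1$.
\end{proof}

\subsection{The growth of the rank}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Put $M=\log(\delta/\ell)\cdot\log(V/\delta)$. Note that $M\ge0$, since $\ell\le\delta\le V$.

We begin with the upper bound. Replacing $d$ by $d+1$ changes $M$ by $O(\ell)$, so by \eqref{eq-homog} we may assume that $A$ is homogeneous. By Proposition~\ref{prop-rank} and Lemma~\ref{lem-rigid}, it suffices to show that each basis has at most $2^{M+O(\ell)}$ rigid sets.

By Lemma~\ref{lem-omega}, a nonempty rigid set has size $k\le\ell+2$. Fix $k\ge1$ with $\Omega_k$ nonempty, and define $y$ by $|\Omega_k|=16\,\ell\,2^y$. The number of rigid sets of size $k$ is at most
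\[
\binom{|\Omega_k|}{k}\le\frac{(16\ell)^k}{k!}\,2^{ky}\le\exp(16\ell)\,2^{ky}.
\]
This is small enough if $y\le0$, so assume that $y>0$. Since $\Omega_k\subseteq\sigma$, we have $y\le\log(d/\ell)$. Lemma~\ref{lem-omega} gives $y\le\lambda-\log\lambda\le\lambda$, and hence $\lambda\ge y+\log y$. Therefore
\begin{align*}
ky&\le y\,(\ell+3-y-\log y)\\
&=y\,(\ell-\log\ell-y)+y\log(\ell/y)+3y\\
&\le y\,(\ell-\log\ell-y)+O(\ell).
\end{align*}
The last step uses $y\log(\ell/y)\le\ell$ and $y\le\lambda\le\ell+2$. On the interval $0\le y\le\log(d/\ell)$, the quadratic $y(\ell-\log\ell-y)$ is largest at $y=\log(\delta/\ell)$, where it equals $M$. Summing over $k$ proves the upper bound.

For the lower bound, note that $R(V,d)\ge V$, as the matrix $[\,1\ \ V\,]$ shows. This suffices when $\delta\le8\ell$, because then $M\le3\ell$. Suppose that $\delta>8\ell$, so that $\delta=\min\{d,\sqrt{V\ell}\,\}$. Set
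\[
s=\lfloor\delta/(2\ell)\rfloor,\qquad k=\lfloor\log(V/\delta)\rfloor,\qquad t=(k+1)2^k-1.
\]
We have $V/\delta\ge\delta/\ell>8$ and $\delta>8$, so $3\le k\le\ell-3$. It follows that $t<\ell V/\delta$ and $st<V/2$.

Let $m$ consist of $s$ copies of $2^k+2^h$ for each $0\le h<k$, followed by the single number $V-st$. These numbers have greatest common divisor $1$, since they include $2^k+1$ and $2^k+2$. The matrix $A(m)$ has volume $V$, and it has $sk+2\le\delta/2+2\le d$ rows. By Proposition~\ref{prop-lower},
\[
\log R(V,d)\ge k\log s\ge\Bigl(\log\frac V\delta-1\Bigr)\Bigl(\log\frac\delta\ell-2\Bigr)\ge M-O(\ell).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-simplex}]
By \eqref{eq-homog}, we may assume that $A$ is homogeneous and that its columns lie in the convex hull of a basis $\sigma$. Choose $w$ generic, close to $0$ on $\sigma$ and close to $1$ elsewhere. Then $\sigma$ is the only maximal face of $T_w$.

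Every rigid set lies in the set $\Omega$ of those $i\in\sigma'$ for which $B_i$ contains a nonzero vector $b_i$. Each column of $A$ has nonnegative coordinates with sum $1$. So after positive scaling, $b_i$ has $i$-th coordinate $-1$, and its other coordinates are nonnegative with sum $1$.

Restrict these vectors to the coordinates in $\Omega$. The resulting square matrix has trace $-|\Omega|$. Its eigenvalues have absolute value at most $2$, because this bounds the sum of the absolute values in each column. Its rank is therefore at least $|\Omega|/2$. Since all $b_i$ lie in $\Lambda$, we get $|\Omega|\le2r$, and there are at most $4^r=V^{O(1)}$ rigid sets. Proposition~\ref{prop-rank} and Lemma~\ref{lem-rigid} complete the proof.
\end{proof}

\end{document}
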